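\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\title{The Receiver's Gain from Misaligned Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
\noindent
A receiver must answer $n$ binary questions. A sender knows the correct answers but wants as many of them as possible to be answered yes. Yachbes and Tardos showed that sender-optimal advice multiplies the receiver's accuracy by at most $3/2$, and asked for the best constant. We prove that it is $3/2$, and that the largest factor attainable with at most $n$ questions is $3/2-\Theta(1/n)$. In the extremal environments, the sender can do no better than name two equally likely states. We also determine the payoff that a sender can secure regardless of how the answers are correlated. The constant depends on the sender being perfectly informed: any positive chance of error permits factors arbitrarily close to two.
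\end{abstract}

\section{Introduction}
\label{sec:introduction}

How much can a decision maker learn from an advisor who wants the same decision in every case? With a single binary decision, advice designed in the advisor's interest does not improve accuracy. With many decisions and one message, it can. A message that makes one case just persuasive may be forced to reveal the truth about another. We ask how large this involuntary benefit can be.

\citet{YT2026} introduced this problem as a model of a misaligned artificial agent advising a human user. The state is a string of bits. The receiver wants to guess the bits correctly, and the sender wants them guessed to be one. They prove that the receiver's utility under a sender-optimal scheme is at most $3/2$ times its utility without advice (their Theorem~4.5). They also show that the ratio can exceed $5/4$ (their Theorem~4.15). Their first open problem is to determine the optimal constant, or to find assumptions on the prior that improve the bound.

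We settle the constant: it is $3/2$. No prior attains it, and we identify the rate at which it can be approached. With at most $n$ bits, the largest ratio falls short of $3/2$ by an amount of exact order $1/n$.

Why should a self-interested sender be this informative? Suppose that each bit is about equally likely to be zero or one. The sender can name the true state together with an independent decoy, without saying which is which. The receiver then guesses one on about three quarters of the bits, and is also right about three quarters of the time. The sender would prefer a vaguer message that leaves the receiver indifferent on more bits. When there are many bits and few states, no such message need exist, because indifference on each additional bit imposes another linear equation on the same posterior.

An example with nine states shows the effect. Without advice, the receiver guesses $70$ of $126$ bits correctly on average. Under every sender-optimal scheme it guesses $91$ correctly, a ratio of $1.3$. Larger examples of the same form approach $3/2$, by an elementary argument, but use exponentially many bits per state. Most of our technical work goes into reaching the optimal rate, which requires only a constant number of bits per state. We obtain such priors from randomly permuted Hadamard matrices.

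Decoys also describe the sender's position under other payoffs. Theorem~\ref{thm:guarantee} shows that the best payoff per bit that a sender can secure against every correlation structure is achieved by hiding the state in a weighted list of independent samples. Two further results mark the scope of the constant. Proposition~\ref{prop:atoms} improves the bound in proportion to the probability that two draws from the prior coincide, with the correct order. Proposition~\ref{prop:noise} takes up another direction proposed by Yachbes and Tardos, in which the sender observes only a signal of the state. There the optimal constant is two.

\paragraph{Related literature.}
The model and the upper bound of $3/2$ are due to \citet{YT2026}. We include a derivation of that bound because we need refinements of it; we claim no novelty for the bound itself or for pooling with an independent copy. The sender commits to an information policy as in \citet{KG2011}. Pooling pairs of states is central to \citet{RS2010} and \citet{KCW2025}, who study one-dimensional actions. Here pairs become optimal because a single posterior must serve many decisions.

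The problem can also be read as public persuasion of $n$ receivers with binary actions and no externalities. \citet{AB2019} study private messages to such receivers, while \citet{DX2017} and \citet{Xu2020} study the computation of public schemes. Those papers concentrate on the sender's optimization problem. For threshold payoffs, the formula in Theorem~\ref{thm:guarantee} leads to the problem of maximizing a tail probability of a weighted Bernoulli sum, studied by \citet{Csoka2015}.

Our construction combines the Fourier method of \citet{Halasz1977} for bounding point probabilities with a union bound of the kind used for random linear codes. The limiting argument in Theorem~\ref{thm:guarantee} is the compactness of ranked weights familiar from \citet{Kingman1978}.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:gain} states the main result. Section~\ref{sec:pooling} studies what pooling guarantees the sender. Section~\ref{sec:example} presents the example, and Section~\ref{sec:scope} varies the assumptions. Proofs are in the appendices.

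\section{The persuasion environment}
\label{sec:model}

\subsection{States, guesses, and payoffs}

The state $X\in\{0,1\}^n$ has a commonly known prior $\mu$, which may correlate the bits arbitrarily. Write $p_i=\Pr\{X_i=1\}$ and $q_i=\min\{p_i,1-p_i\}$. The receiver chooses a guess $A\in\{0,1\}^n$. The expected utilities of the sender and the receiver are
\[
 S=\E\sum_iA_i,\qquad R=\E\sum_i\mathbf1_{\{A_i=X_i\}}.
\]

\subsection{Communication and the no-advice benchmark}

The sender commits to a \emph{scheme}, a probability kernel from states to a standard Borel message space. The receiver observes the message and forms a posterior $w$ over states. It guesses $A_i=1$ exactly when the posterior probability of $X_i=1$ is at least $1/2$. As usual, ties are thus resolved in the sender's favor.

Schemes induce exactly the distributions of posteriors with mean $\mu$ \citep{KG2011}. These distributions form a compact set, on which $S$ is upper semicontinuous and $R$ is continuous. A \emph{sender-optimal} scheme therefore exists, and so does the largest receiver utility $R_{\max}(\mu)$ among such schemes. Without advice, the receiver obtains
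\[
 R_0(\mu)=\sum_i(1-q_i)\ge n/2.
\]
Let $\rho_n$ be the supremum of $R_{\max}(\mu)/R_0(\mu)$ over priors on at most $n$ bits. The open problem is to find $\sup_n\rho_n$.

\subsection{Subset priors}

One family of priors appears repeatedly. For integers $1\le m<N$, the \emph{subset prior} $\mu_{N,m}$ has $N$ equally likely states, labeled by $[N]=\{1,\ldots,N\}$, and one bit for each $m$-element set $I\subset[N]$. Bit $I$ equals one in state $x$ if and only if $x\in I$. At posterior $w$, the receiver guesses one on bit $I$ exactly when $w(I)=\sum_{x\in I}w_x\ge1/2$.

We also use the theorem of \citet{EKR1961}: if $N\ge2m$, a family of pairwise intersecting $m$-element subsets of $[N]$ contains at most a fraction $m/N$ of all such subsets. It is not needed for Theorem~\ref{thm:main}.

\section{The largest gain from advice}
\label{sec:gain}

\begin{theorem}[The optimal constant and rate]
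\label{thm:main}
There is an absolute constant $K$ such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every $m\ge1$, every sender-optimal scheme for $\mu_{2m+1,m}$ satisfies
\[
 \frac R{R_0}=\frac32-\frac1{m+1}.
\]
\item Every prior on $n$ bits satisfies $R_{\max}/R_0\le3/2-1/(8n)$.
\item For every $n$, some prior on at most $n$ bits satisfies $R_{\max}/R_0\ge3/2-K/n$.
\end{enumerate}
Consequently, $\rho_n=3/2-\Theta(1/n)$ and $\sup_n\rho_n=3/2$.
\end{theorem}

Part (i) shows that the constant is the same whichever optimal scheme the sender selects. Appendix~\ref{app:constant} proves parts (i) and (ii), and Appendix~\ref{app:rate} proves part (iii). The constant $K$ obtained there is large, and we have not tried to optimize it.

\paragraph{Why the sender names two states.}
Take any posterior for $\mu_{2m+1,m}$ and a state $x$ with $w_x>0$. The sets that omit $x$ form complementary pairs within the other $2m$ states. The two sets in a pair have total probability below one, so the receiver guesses one on at most one of them. A posterior split equally between $x$ and one other state meets this limit. It wins every set containing $x$ and exactly one set from each pair.

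\paragraph{Why the constant is never attained.}
The sender can always improve on an independent decoy by making the decoy slightly more likely to disagree with the truth. Each additional disagreement helps the sender and hurts the receiver. A tilt of order $1/n$ can be applied to all bits at once, whatever their correlation.

\paragraph{Why the optimal rate requires a design.}
To hold that improvement to order $1/n$, we use order $n$ states, with every two of them disagreeing on the same number of bits. Hadamard matrices have this property, but their symmetry can let a message naming four states produce too many ties. Concatenating a fixed number of independently permuted copies preserves the pairwise distances and removes these messages. To control all posteriors simultaneously, we reduce the equations for ties modulo three.

\section{Pooling under arbitrary correlation}
\label{sec:pooling}

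\subsection{A decoy as a bound on accuracy}

Let $(X,Y)$ be an exchangeable pair with both marginals equal to $\mu$. The sender can draw $Y$ conditional on $X$ and announce the unordered pair. The posterior probability of bit $i$ is then $(X_i+Y_i)/2$, so the receiver guesses one whenever either state has a one. A sender-optimal scheme must produce at least as many ones, and every one in excess of the true number is a mistake. Lemma~\ref{lem:decoy} concludes that
\begin{equation}
 R_{\max}\le n-\frac12\sum_i\Pr\{X_i\ne Y_i\}.
 \label{eq:decoy}
\end{equation}
An independent decoy gives $R_{\max}-R_0\le\sum_iq_i^2\le(n-R_0)/2$. Sender-optimal advice therefore removes at most half of the receiver's mistakes. Theorem~\ref{thm:main} shows that it can remove almost half.

\subsection{The sender's guarantee}

Suppose more generally that the sender obtains $u(t)$ from each bit whose posterior probability is $t$. Let $V_u(\mu)$ be its optimal expected payoff per bit. The model of Section~\ref{sec:model} has $u(t)=\mathbf1_{\{t\ge1/2\}}$. Write $\Lambda$ for the set of nonnegative sequences $(\lambda_j)_{j\ge1}$ with $\sum_j\lambda_j\le1$.

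\begin{theorem}[The guaranteed value of persuasion]
\label{thm:guarantee}
Let $u:[0,1]\to\mathbb R$ be bounded and upper semicontinuous, and let $p\in(0,1)$ be rational. Let $B_1,B_2,\ldots$ be independent Bernoulli variables with mean $p$. Then
\begin{equation}
 \inf_\mu V_u(\mu)=\max_{\lambda\in\Lambda}\E\,u\Bigl(p+\sum_j\lambda_j(B_j-p)\Bigr),
 \label{eq:guarantee}
\end{equation}
where the infimum is over all priors, on any number of bits, in which every bit has mean $p$.
\end{theorem}

The right side is the value of announcing a list of independent samples from the prior. The $j$th sample is the true state with probability $\lambda_j$, and with the remaining probability the list is uninformative. The weights do not depend on the correlation structure. Appendix~\ref{app:guarantee} shows that large subset priors leave the sender essentially nothing better.

For the original payoff and $p<1/2$, the guarantee equals $2p-p^2$. Two weights of $1/2$ secure this amount. Conversely, consider $\mu_{N,m}$ with $m=pN$, a posterior $w$, and a state $x$ with $w_x>0$. The sets that omit $x$ and have probability at least $1/2$ intersect pairwise. The Erd\H os--Ko--Rado theorem on the other $N-1$ states bounds the payoff per bit by $p+(1-p)m/(N-1)$, which tends to $2p-p^2$.

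\section{Sender-optimal advice in a nine-state example}
\label{sec:example}

\begin{example}[Nine states and $126$ bits]
Under $\mu_{9,4}$, each bit equals one with probability $4/9$. An optimal scheme announces the true state together with a uniformly chosen different state, in random order. After each message, the receiver knows that $21$ bits are one and $35$ are zero. It is indifferent on the remaining $70$ bits and guesses one on them.
\end{example}

Table~\ref{tab:example} compares this scheme with three alternatives. An independent decoy coincides with the truth one time in nine. Eliminating that coincidence moves utility from the receiver to the sender one for one. No further change benefits the sender.

\begin{table}[ht]
\centering
\caption{Expected utilities under $\mu_{9,4}$, rounded.}
\label{tab:example}
\begin{tabular}{lrrr}
\toprule
Scheme & $S$ & $R$ & $R/R_0$\\
\midrule
No advice & $0.00$ & $70.00$ & $1.000$\\
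Full disclosure & $56.00$ & $126.00$ & $1.800$\\
Independent decoy & $87.11$ & $94.89$ & $1.356$\\
Sender-optimal advice & $91.00$ & $91.00$ & $1.300$\\
\bottomrule
\end{tabular}
\end{table}

\section{When the constant changes}
\label{sec:scope}

\subsection{Concentrated priors}

The improvement from avoiding coincidences is available under every prior. Let $\kappa(\mu)=\sum_x\mu(x)^2$ be the probability that two independent draws are equal.

\begin{proposition}[Concentrated priors]
\label{prop:atoms}
Every prior satisfies $R_{\max}/R_0\le3/2-\kappa(\mu)/4$. The priors $\mu_{2m+1,m}$ satisfy $R_{\max}/R_0>3/2-2\kappa(\mu)$.
\end{proposition}

In particular, the largest ratio among priors with at most $N$ possible states is $3/2-\Theta(1/N)$, when the number of bits is unrestricted.

\subsection{Why a less informed sender may reveal more}

Now let the sender observe only a string $Y\in\{0,1\}^n$ that is jointly distributed with $X$. Messages may depend on $Y$ but not directly on $X$. Payoffs and the definitions of $R_0$ and $R_{\max}$ are unchanged.

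\begin{proposition}[An imperfectly informed sender]
\label{prop:noise}
For every $\varepsilon>0$, the supremum of $R_{\max}/R_0$ over environments with $\Pr\{Y\ne X\}\le\varepsilon$ equals two.
\end{proposition}

A decoy works by leaving the receiver exactly indifferent. If the sender's signal is occasionally too favorable, the posterior on a disputed bit falls just below one half. Under a subset prior the sender has no profitable substitute for the decoy, and full disclosure becomes optimal. Appendix~\ref{app:scope} proves both propositions.

\section{Conclusion}

Advice that is optimal for a perfectly informed sender can multiply the receiver's accuracy by factors arbitrarily close to $3/2$. The unavoidable shortfall has order $1/n$ with $n$ bits and order $1/N$ with $N$ states. The gain arises when one posterior cannot make the receiver indifferent on much more than half of the decisions.

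The same explanation shows why the constant is sensitive to the sender's information. It rests on the sender's ability to create exact ties, and arbitrarily rare errors raise it to two. We have not addressed the other directions raised by \citet{YT2026}, which concern several senders and other receiver objectives.

\appendix

\section{Proofs for the optimal constant}
\label{app:constant}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\begin{proof}
Put $N=2m+1$, $n=\binom Nm$, and $M=\binom{2m}m$. Every bit has mean $m/N<1/2$, so $R_0=n(m+1)/N=M$.

Fix a posterior $w$, and let $x$ have the smallest positive probability. The $M$ sets omitting $x$ form $M/2$ complementary pairs in $[N]\setminus\{x\}$. Each pair has total probability $1-w_x<1$. The sender's payoff at $w$ is therefore at most $n-M/2$, and equality requires $w(I)\ge1/2$ for every set $I$ containing $x$.

A posterior that is uniform on two states loses exactly $\binom{2m-1}m=M/2$ sets. Announcing the true state with a uniformly chosen different state, as an unordered pair, induces only such posteriors. Thus the optimal value is $n-M/2$, and every optimal scheme attains it at almost every posterior.

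Suppose $w$ attains this value. Let $I$ consist of $x$ and $m-1$ least likely other states. If one of these other states had positive probability, then $I$ would consist of $m$ least likely states, giving $w(I)\le m/N<1/2$. Hence $w_x=w(I)\ge1/2$. It follows that $w$ is a point mass or is uniform on two states. A point mass gives only $n-M$, so $w$ is uniform on two states.

At such a posterior, $2\binom{2m-1}{m-1}=M$ bits have probability $1/2$, and all other bits are known. Consequently,
\[
 \frac R{R_0}=\frac{n-M/2}M=\frac{2m+1}{m+1}-\frac12=\frac32-\frac1{m+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

\begin{lemma}
\label{lem:decoy}
Let $(X,Y)$ be exchangeable with marginals $\mu$. Then \eqref{eq:decoy} holds. If, in addition, $\gamma\in[0,1]$ satisfies $\E X_iY_i\le p_i^2-\gamma q_i^2$ for every $i$, then $R_{\max}/R_0\le(3-\gamma)/2$.
\end{lemma}

\begin{proof}
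Announcing the unordered pair gives the sender
\[
 \sum_i\E\max\{X_i,Y_i\}=\sum_ip_i+\frac12\sum_i\Pr\{X_i\ne Y_i\}.
\]
Under any scheme, $n-R=\sum_i\E|A_i-X_i|\ge S-\sum_ip_i$. Applying this inequality to an optimal scheme proves \eqref{eq:decoy}.

Under the additional hypothesis,
\[
 \tfrac12\Pr\{X_i\ne Y_i\}=p_i-\E X_iY_i\ge q_i(1-q_i)+\gamma q_i^2.
\]
Therefore $R_{\max}-R_0\le(1-\gamma)\sum_iq_i^2$. Since $q_i\le1/2$, we have $q_i^2\le(1-q_i)/2$, and the right side is at most $(1-\gamma)R_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Define
\[
 \Pr\{X=x,Y=y\}=\mu(x)\mu(y)\Bigl[1-\frac1n\sum_j(x_j-p_j)(y_j-p_j)\Bigr].
\]
These numbers are nonnegative and symmetric, and both marginals equal $\mu$. Moreover,
\[
 \E X_iY_i=p_i^2-\frac1n\sum_j\operatorname{Cov}(X_i,X_j)^2
 \le p_i^2-\frac{q_i^2(1-q_i)^2}n\le p_i^2-\frac{q_i^2}{4n}.
\]
Apply Lemma~\ref{lem:decoy} with $\gamma=1/(4n)$.
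\end{proof}

\section{Proof of the optimal rate}
\label{app:rate}

The first lemma controls a randomly signed sum of characters. The second applies it to one randomly permuted Hadamard matrix, and the third combines a fixed number of such matrices. We then turn their columns into bits.

For $a,y\in\F_2^D$, write $\chi_a(y)=(-1)^{\langle a,y\rangle}$. We regard signs as integers or as elements of $\F_3$, according to context.

\subsection{Random signs}

\begin{lemma}
\label{lem:signs}
Let $T\subseteq\F_2^D$, let $(b_y)_{y\in T}$ be independent uniform signs, and let $\tau:\F_2^D\to\F_3$ be any fixed function. Let $G$ be the fraction of $a\in\F_2^D$ satisfying
\begin{equation}
 \sum_{y\in T}b_y\chi_a(y)=\tau(a)\quad\text{in }\F_3.
 \label{eq:signs}
\end{equation}
Then $\Pr\{G>.45\}\le(8/9)^{\lfloor|T|/400\rfloor}$.
\end{lemma}

\begin{proof}
Put $r=\lfloor|T|/400\rfloor$; we may assume $r\ge1$. Choose disjoint sets $T_1,\ldots,T_4\subseteq T$, each of size $t=100r$.

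We first show that a subspace $L\subseteq\F_3^{T_l}$ contains $\chi_a|_{T_l}$ for at most a fraction $(\dim L)/t$ of all $a$. The matrix $(\chi_a(y))_{a\in\F_2^D,\,y\in T_l}$ has Gram matrix $2^D$ times the identity, so it has rank $t$ over $\F_3$. Choose a set $J$ of $t$ indices $a$ whose rows form a basis. For every $h\in\F_2^D$, the rows indexed by $J+h$ also form a basis, because they arise by multiplying each coordinate by a sign. At most $\dim L$ of them lie in $L$. Averaging over $h$ proves the claim.

Draw $a_1,\ldots,a_r$ uniformly, independently of each other and of the signs. Then $\E G^r$ is the probability that \eqref{eq:signs} holds at all of them. Call an index $j$ \emph{fresh} if, for each $l$, the vector $\chi_{a_j}|_{T_l}$ lies outside the span of its predecessors. Conditional on the earlier draws, an index fails to be fresh with probability at most $4r/t=.04$.

Condition on the draws, and let $f$ be the number of fresh indices. Let $H$ be the matrix with rows $\chi_{a_j}|_T$ for fresh $j$. For each $l$, it has an invertible $f\times f$ submatrix $H_l$ with columns in $T_l$. For a uniform sign $b$ and $s\in\F_3$, the number $|\E e^{2\pi\mathrm i sb/3}|$ equals one if $s=0$ and $1/2$ otherwise. Write $|v|$ for the number of nonzero coordinates of $v$. By Fourier inversion and the arithmetic--geometric mean inequality, $Hb$ takes any given value with probability at most
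\[
 3^{-f}\sum_{\xi\in\F_3^f}\prod_{l=1}^42^{-|\xi^\top H_l|}
 \le3^{-f}\cdot\frac14\sum_{l=1}^4\sum_{\xi\in\F_3^f}16^{-|\xi^\top H_l|}
 =\Bigl(\frac{1+2/16}3\Bigr)^f=\Bigl(\frac38\Bigr)^f.
\]
Hence $\E G^r\le\E(3/8)^f\le(3/8+.04\cdot5/8)^r=(.4)^r$. Markov's inequality gives $\Pr\{G>.45\}\le(.4/.45)^r$.
\end{proof}

\subsection{Permuted Hadamard matrices}

Let $N=2^d$. A bijection $\pi:[N]\to\F_2^d$ defines a \emph{block} of $N-1$ columns
\[
 z_a=\bigl(\chi_a(\pi(x))\bigr)_{x\in[N]}\in\{-1,1\}^N,\qquad a\in\F_2^d\setminus\{0\}.
\]
Every column sums to zero. Any two distinct coordinates differ in exactly $N/2$ of the columns.

For $v\in\F_3^N$, let $k(v)$ be $N$ minus the largest number of equal coordinates. Let $F(v)$ be the fraction of columns in the block with $v\cdot z_a=0$ in $\F_3$. Adding a constant to all coordinates of $v$ changes neither quantity. Define $\varphi(k)=k\ln(eN/k)$. This function increases on $[1,N]$, so $\ln N\le\varphi(k)\le N$.

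\begin{lemma}
\label{lem:block}
There is an absolute constant $c>0$ such that, for all sufficiently large $d$ and all $v$ with $k=k(v)\ge3$, a uniformly random bijection satisfies
\[
 \Pr\{F(v)>.48\}\le e^{-c\varphi(k)}.
\]
\end{lemma}

\begin{proof}
Subtract a constant so that $v$ has exactly $k$ nonzero coordinates. Put $\eta=2^{-24}$. Since $\ln(9/8)/800>10^{-4}$, there is an integer $k_0\ge3$ such that
\begin{equation}
 128\,(8/9)^{\lfloor k/800\rfloor}\le e^{-k/10^4}\qquad(k\ge k_0).
 \label{eq:k0}
\end{equation}
We treat three ranges of $k$ and take the smallest of the resulting constants.

\medskip\noindent\emph{Small support: $3\le k<k_0$.}
The images under $\pi$ of the support are linearly dependent with probability at most $2^k/(N-k)$. If they are independent, a uniform $a\in\F_2^d$ gives them independent uniform signs. A sum of $k$ such signs vanishes modulo three with probability $[1+2(-1/2)^k]/3\le3/8$. Thus $F(v)\le3N/[8(N-1)]\le.48$ for large $N$. The exceptional probability is $O(1/N)$, which suffices because $\varphi(k)\le k_0\ln(eN)$.

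\medskip\noindent\emph{Intermediate support: $k_0\le k<\eta N$.}
Let $\ell=\lfloor\frac12\log_2(N/k)\rfloor\ge12$ and $g=2^\ell$. Write $\pi(x)=(s_x,y_x)\in\F_2^\ell\times\F_2^{d-\ell}$. Call an element $x$ of the support \emph{isolated} if no other element of the support has the same $y_x$.

Reveal $\pi$ on the support, one element at a time. At each step, the conditional probability of repeating an earlier $y$-coordinate is at most $kg/(N-k)\le2\sqrt{k/N}$. The number of nonisolated elements is at most twice the number of repetitions. Hence the probability of fewer than $k/2$ isolated elements is at most
\begin{equation}
 2^k\bigl(2\sqrt{k/N}\bigr)^{k/4}=\bigl(32\sqrt{k/N}\bigr)^{k/4}\le(k/N)^{k/16}.
 \label{eq:isolated}
\end{equation}

Condition on the $y$-coordinates of the support, with at least $k/2$ elements isolated. Condition also on $s_x$ for the nonisolated elements. The coordinates $s_x$ of the isolated elements are then independent and uniform. For $a=(\alpha,\beta)$,
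\[
 v\cdot z_a=\sum_{x\text{ isolated}}v_x\chi_\alpha(s_x)\chi_\beta(y_x)-\tau_\alpha(\beta),
\]
where the conditioning determines $\tau_\alpha$. Call $\alpha\ne0$ \emph{bad} if this expression vanishes for more than a fraction $.45$ of all $\beta$. For fixed $\alpha\ne0$, the coefficients $v_x\chi_\alpha(s_x)$ are independent uniform signs. By Lemma~\ref{lem:signs}, $\alpha$ is bad with probability at most $\delta=(8/9)^{\lfloor k/800\rfloor}$. Linearly independent choices of $\alpha$ give independent arrays of signs, and hence independent events.

Put $j=\ell-6$. The expected number of ordered, linearly independent $j$-tuples of bad vectors is at most $(g\delta)^j$. If at least $g/64$ vectors are bad, there are at least $(g/128)^j$ such tuples, since fewer than $j$ vectors span at most $g/128$ points. By Markov's inequality and \eqref{eq:k0}, this event has probability at most
\begin{equation}
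 (128\delta)^{\ell-6}\le\exp\Bigl(-\frac{k\ln(N/k)}{8\cdot10^4}\Bigr).
 \label{eq:bad}
\end{equation}
Here we used $\ell-6\ge\ell/2\ge\frac18\ln(N/k)$.

Outside this event, the number of $a$ with $v\cdot z_a=0$ is at most
\[
 (.45+1/64+1/g)N\le.47N\le.48(N-1).
\]
The term $1/g$ accounts for $\alpha=0$. Finally, $\varphi(k)\le2k\ln(N/k)$ and $\varphi(k)\ge\ln N$, so the sum of \eqref{eq:isolated} and \eqref{eq:bad} has the required form for large $N$.

\medskip\noindent\emph{Large support: $k\ge\eta N$.}
For $h\in\F_2^d\setminus\{0\}$, let $F_h$ be the fraction of the $N/2$ indices $a$ with $\langle a,h\rangle=1$ for which $v\cdot z_a=0$. Every nonzero $a$ is counted for the same number of $h$, so $F(v)$ is the average of the $F_h$. The $F_h$ have a common distribution, since composing $\pi$ with an invertible linear map preserves its law.

Take $h$ to be the last basis vector. For $y\in\F_2^{d-1}$, put $b_y=v_{\pi^{-1}(y,0)}-v_{\pi^{-1}(y,1)}$, and let $T=\{y:b_y\ne0\}$. Then
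\[
 v\cdot z_{(\beta,1)}=\sum_{y\in T}b_y\chi_\beta(y).
\]
Conditional on the unordered pair of elements assigned to each $y$, the set $T$ is fixed and $(b_y)_{y\in T}$ are independent uniform signs.

These pairs form a uniform perfect matching of $[N]$. Let $U$ be the set of coordinates taking a second most frequent value of $v$, so that $k/2\le|U|\le N/2$. For $\lceil k/4\rceil$ steps, choose an element of $U$ whose partner is not yet known and reveal that partner. This is possible because each step uses at most two elements of $U$. After $i$ steps, the next partner lies outside $U$ with conditional probability at least $(N/2-i)/(N-2i-1)\ge1/2$. Each such pair contributes to $T$. Thus $|T|$ stochastically dominates a binomial variable with $\lceil k/4\rceil$ trials and success probability $1/2$. Hoeffding's inequality gives $\Pr\{|T|<k/16\}\le e^{-k/32}$. By Lemma~\ref{lem:signs},
\[
 \Pr\{F_h>.45\}\le e^{-k/32}+(8/9)^{\lfloor k/6400\rfloor}.
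\]
If $F(v)>.48$, more than one twentieth of the $F_h$ exceed $.45$. Markov's inequality therefore bounds $\Pr\{F(v)>.48\}$ by twenty times the last expression. This bound is exponentially small in $N$, and $\varphi(k)\le N$.
\end{proof}

\begin{lemma}
\label{lem:design}
There is an integer $C$ with the following property. For all sufficiently large $d$, there are $C$ blocks such that every nonconstant $v\in\F_3^N$ is orthogonal over $\F_3$ to at most $CN/2$ of their $C(N-1)$ columns, counted with multiplicity.
\end{lemma}

\begin{proof}
Vectors with $k(v)\le2$ satisfy the conclusion for any blocks. If $k(v)=1$, then $v\cdot z$ is a sign and never vanishes. If $k(v)=2$, then $v\cdot z=\pm z_x\pm z_y$ for two distinct coordinates, which vanishes on either $N/2$ or $N/2-1$ columns of each block.

Let $C=\lceil130/c\rceil$ and draw the blocks independently. Fix $v$ with $k=k(v)\ge3$. If it is orthogonal to more than half of all columns, then $F(v)>.48$ in more than $C/26$ blocks. By Lemma~\ref{lem:block}, this has probability at most $2^Ce^{-5\varphi(k)}$. The number of vectors with $k(v)=k$ is at most $3\cdot2^k\binom Nk\le e^{3\varphi(k)}$. The probability that some vector violates the conclusion is therefore at most
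\[
 2^C\sum_{k=3}^Ne^{-2\varphi(k)}\le\frac{2^C}N,
\]
which is less than one for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

\begin{proof}
Take the blocks from Lemma~\ref{lem:design}. Let the state $x$ be uniform on $[N-1]$, so that the last coordinate is not a possible state. For each column $z$, introduce the two bits $(1+z_x)/2$ and $(1-z_x)/2$. There are $2C(N-1)$ bits, and distinct states give distinct strings. Each column sums to zero over $[N]$, so each bit takes its more likely value in exactly $N/2$ of the $N-1$ states. Hence $R_0=CN$.

Extend a posterior $w$ by setting $w_N=0$. The two bits of column $z$ have posterior probabilities $(1\pm w\cdot z)/2$. The receiver guesses one on both if $w\cdot z=0$, and on exactly one otherwise. In the first case, call the column \emph{tied}. The sender's payoff is $C(N-1)$ plus the number of tied columns.

Consider the homogeneous real system consisting of $v_N=0$ and $v\cdot z=0$ for every tied column. It has integer coefficients and the nonzero solution $w$. It therefore has an integer solution whose coordinates have greatest common divisor one. The reduction of this solution modulo three is nonzero and has last coordinate zero, so it is nonconstant. By Lemma~\ref{lem:design}, at most $CN/2$ columns are tied.

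A posterior that is uniform on two distinct states ties exactly $CN/2$ columns. Announcing the true state with a uniformly chosen different state, as an unordered pair, is thus sender-optimal. The receiver makes one mistake on each tied column and none on the others. Consequently,
\[
 \frac{R_{\max}}{R_0}\ge\frac{2C(N-1)-CN/2}{CN}=\frac32-\frac2N.
\]

For sufficiently large $n$, choose the largest power of two $N$ with $2C(N-1)\le n$. Then $N>n/(4C)$, and the ratio is at least $3/2-8C/n$. Every prior has ratio at least one, so enlarging the constant covers the finitely many remaining values of $n$.
\end{proof}

\section{Proof of the sender's guarantee}
\label{app:guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:guarantee}]
Write $Z_\lambda=p+\sum_j\lambda_j(B_j-p)$. Fix $\lambda\in\Lambda$ and a prior whose bits all have mean $p$. Draw $Y^0,Y^1,\ldots$ independently from the prior. Independently, choose an index $J$ that equals $j\ge1$ with probability $\lambda_j$ and zero otherwise. Put $X=Y^J$, and let the message be $(Y^j)_{j\ge1}$. Since $X$ has law $\mu$, the conditional law of this message given $X$ is a scheme. The posterior probability of bit $i$ is $p+\sum_{j\ge1}\lambda_j(Y_i^j-p)$, which has the law of $Z_\lambda$. Thus
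\begin{equation}
 \inf_\mu V_u(\mu)\ge\sup_{\lambda\in\Lambda}\E u(Z_\lambda).
 \label{eq:lower}
\end{equation}

For the converse, let $N\to\infty$ through integers with $m=pN$ integral, and let $I_N$ be a uniform $m$-element subset of $[N]$. By upper semicontinuity, some posterior $w^N$ maximizes $\E u(w(I_N))$. This maximum bounds $V_u(\mu_{N,m})$ from above. Order the coordinates of $w^N$ decreasingly. Pass to a subsequence along which $w_j^N\to\lambda_j$ for every $j$; then $\lambda\in\Lambda$.

We claim that
\[
 w^N(I_N)=p+\sum_jw_j^N\bigl(\mathbf1_{\{j\in I_N\}}-p\bigr)
\]
converges in distribution to $Z_\lambda$. For fixed $L$, the first $L$ indicators converge jointly to independent Bernoulli variables with mean $p$. The indicators are negatively correlated and $w_j^N\le1/j$. The sum over $j>L$ therefore has mean zero and variance at most $\sum_{j>L}(w_j^N)^2\le1/L$. The same bound holds for the corresponding tail of $Z_\lambda$. Letting $L\to\infty$ proves the claim.

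Since $u$ is bounded and upper semicontinuous, the Portmanteau theorem gives, along the subsequence,
\[
 \inf_\mu V_u(\mu)\le\limsup_N\E u\bigl(w^N(I_N)\bigr)\le\E u(Z_\lambda).
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:guarantee} and shows that the maximum is attained.
\end{proof}

\section{Proofs for concentrated priors and imperfect information}
\label{app:scope}

\begin{proof}[Proof of Proposition~\ref{prop:atoms}]
Write $\kappa=\kappa(\mu)$ and let $\delta_s$ denote the point mass at $s$. Define
\[
 \nu=\mu\otimes\mu-\frac12\sum_s\mu(s)^2(\delta_s-\mu)\otimes(\delta_s-\mu).
\]
This measure is symmetric and has marginals $\mu$. It is nonnegative because $\kappa\le1$ and
\[
 \nu(x,y)=\mu(x)\mu(y)\Bigl[1-\frac{\mathbf1_{\{x=y\}}+\kappa}2+\frac{\mu(x)+\mu(y)}2\Bigr].
\]
For $(X,Y)$ with law $\nu$,
\[
 \E X_iY_i=p_i^2-\frac12\sum_s\mu(s)^2(s_i-p_i)^2\le p_i^2-\frac\kappa2q_i^2.
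\]
Lemma~\ref{lem:decoy} with $\gamma=\kappa/2$ proves the upper bound. The prior $\mu_{2m+1,m}$ has $\kappa=1/(2m+1)$, so the second claim follows from Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
The upper bound follows from $R\le n\le2R_0$. For the lower bound, let $Y$ have law $\mu_{2m+1,m}$, put $p=m/(2m+1)$, and fix $0<\delta<\min\{\varepsilon,1/2\}$. Using a coin independent of $Y$, set $X=Y$ with probability $1-\delta$ and $X=(0,\ldots,0)$ otherwise.

At a posterior $w$ about $Y$, the receiver guesses one on bit $I$ only if $(1-\delta)w(I)\ge1/2$. Such sets have $w(I)>1/2$, so they intersect pairwise. By the Erd\H os--Ko--Rado theorem, the sender obtains at most $p$ per bit. Disclosing $Y$ leads the receiver to guess $Y$ and attains this bound. It is therefore optimal, and
\[
 \frac{R_{\max}}{R_0}\ge\frac{1-\delta p}{1-(1-\delta)p}.
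\]
The right side tends to two as $m\to\infty$ and $\delta\to0$.
\end{proof}

\end{document}
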